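\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{Liouville type theorems for viscosity solutions of conformally invariant fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Throughout, $n\ge3$. The conformal Hessian of a positive $C^2$ function $u$ is
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I .
\]
For a symmetric matrix $M$, we write $\lambda(M)$ for its eigenvalues and $M(\xi)$ for $\langle M\xi,\xi\rangle$. The entries of $\lambda\in\R^n$ in increasing order are $\lambda_{(1)}\le\dots\le\lambda_{(n)}$. We put $\one=(1,\dots,1)$, and $\sigma_k$ is the $k$-th elementary symmetric function.

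Let $\Gamma\subset\R^n$ be open and symmetric, with
\begin{equation}\label{G}
\Gamma+[0,\infty)^n\subset\Gamma .
\end{equation}
Let $f\in C^0(\overline\Gamma)\cap C^{0,1}_{loc}(\Gamma)$ be symmetric, positive in $\Gamma$ and zero on $\partial\Gamma$, with
\begin{equation}\label{f}
f_i:=\frac{\partial f}{\partial\lambda_i}\ge c(K)>0\quad\mbox{on every compact }K\subset\Gamma .
\end{equation}
We extend $f$ by zero to $\R^n$. Statements about the $f_i$ are meant almost everywhere.

For $-\infty<p\le\frac{n+2}{n-2}$, put $\gamma=\frac{n-2}{2}\big(\frac{n+2}{n-2}-p\big)\ge0$. We study continuous viscosity solutions of
\begin{equation}\label{eq}
f(\lambda(A^u))=u^{p-\frac{n+2}{n-2}},\qquad u>0\quad\mbox{on }\R^n .
\end{equation}
Thus $\ge$ holds for $C^2$ functions touching $u$ from below, and $\le$ for those touching from above. In place of superharmonicity we assume that, for some $\mu>1$,
\begin{equation}\label{mu}
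\lambda_{(n)}(A^u)+\mu\lambda_{(n-1)}(A^u)\ge0\quad\mbox{in the viscosity sense.}
\end{equation}
This holds, with $\mu=n-1$, if $u$ is superharmonic. It follows from (\ref{eq}) if $\Gamma$ is a cone and $\lambda^*:=(1,-1,\dots,-1)\notin\overline\Gamma$.

Two more conditions on $f$ will appear. Each is required for every compact $J\subset(0,\infty)$, with a constant $C=C(J)$:
\begin{gather}
\sum_if_i\le C\Big(\gamma+f_j+\sum_if_i(\lambda_i-\lambda_j)^2\Big)\quad\mbox{whenever }f(\lambda)\in J,\ \lambda_j\in J;\label{H}\\
\{f\ge t\}\mbox{ is star-shaped with respect to }C\one\mbox{ for all }t\in J.\label{S}
\end{gather}
By (\ref{f}), condition (\ref{H}) is a restriction only as $|\lambda|\to\infty$.

The main result is
\begin{thm}\label{t1}
Let $(f,\Gamma)$ satisfy (\ref{G}), (\ref{f}), (\ref{H}), and let $u$ be a continuous viscosity solution of (\ref{eq}) satisfying (\ref{mu}). Suppose that $u$ is locally Lipschitz or that (\ref{S}) holds. Then either $u$ is constant, or $p=\frac{n+2}{n-2}$ and
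\begin{equation}\label{bub}
u(x)\equiv\Big(\frac{a}{1+b^2|x-\bar x|^2}\Big)^{\frac{n-2}{2}}
\end{equation}
for some $\bar x\in\R^n$ and $a,b>0$ with $f(2b^2a^{-2}\one)=1$.
\end{thm}

For homogeneous $f$, condition (\ref{H}) is automatic in the subcritical range, and concavity can replace it at the critical exponent.
\begin{thm}\label{t2}
Let $(f,\Gamma)$ satisfy (\ref{G}), (\ref{f}), where $\Gamma$ is a cone with $\lambda^*\notin\overline\Gamma$, $f$ is homogeneous of degree one, and $\inf_\Gamma\sum_if_i>0$. If $p<\frac{n+2}{n-2}$, then (\ref{eq}) has no continuous viscosity solution. If $p=\frac{n+2}{n-2}$, every continuous viscosity solution has the form (\ref{bub}) in each of the following cases:

(a) $f$ is uniformly elliptic;

(b) $\sum_if_i\to\infty$ as $|\lambda|/f(\lambda)\to\infty$;

(c) $\Gamma$ is convex and $f$ is concave in $\Gamma$.
\end{thm}

At the critical exponent some such condition is necessary.
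\begin{thm}\label{t3}
Let $n\ge9$, $p=\frac{n+2}{n-2}$ and $\Gamma=\{\sigma_1>0,\ \lambda_{(4)}>0\}$. There is an $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$, symmetric, homogeneous of degree one, zero on $\partial\Gamma$, with $f>0$ and $f_i>0$ in $\Gamma$, for which (\ref{eq}) has a locally Lipschitz superharmonic viscosity solution that is not $C^1$.
\end{thm}

\begin{rem}
By Theorem \ref{t3}, condition (\ref{H}) cannot be dropped from Theorem \ref{t1}. We do not decide whether it can be dropped for $n\le8$ or for $C^1$ solutions, nor whether (\ref{S}) is needed for solutions that are only continuous.
\end{rem}

For $C^2$ superharmonic solutions, the conclusion of Theorem \ref{t1} is due to A.~Li and Y.Y.~Li (\cite{LL1}, \cite{LL2}), who need neither (\ref{H}) nor (\ref{S}). Their work extends that of Obata (\cite{O}), Gidas, Ni and Nirenberg (\cite{GNN}), Gidas and Spruck (\cite{GS}), Caffarelli, Gidas and Spruck (\cite{CGS}), Viaclovsky (\cite{V}), and Chang, Gursky and Yang (\cite{CGY}). At the critical exponent, Li and Nguyen (\cite{LN}) treated limits of $C^2$ solutions, and Li, Nguyen and Wang (\cite{LNW2}) treated $C^{1,1}$ solutions and their limits. Chu, Li and Li (\cite[Theorem 1.1]{CLL}) proved that, under (\ref{G}) and (\ref{f}), if $\Gamma$ is a cone with $\lambda^*\notin\overline\Gamma$ and $u\in C^{1,1}_{loc}$ solves (\ref{eq}) a.e., then $p=\frac{n+2}{n-2}$ and (\ref{bub}) holds. They also showed that the condition on $\lambda^*$ is optimal.

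The problem of extending the Liouville theorem to continuous viscosity solutions was raised in \cite{LNW2}, for $\Gamma\subset\{\sigma_1>0\}$ and without concavity. Theorem \ref{t3} shows that the extension is false in that generality. Theorems \ref{t1} and \ref{t2} prove it under the stated conditions. Isoparametric functions were used earlier by Nadirashvili and Vl\u adu\c t (\cite{NV}) to construct singular solutions of conformally invariant equations in a ball; see also \cite{Chu}. The example in Theorem \ref{t3} is of a related kind, but it lives on the whole sphere.

The method of moving spheres (\cite{LZ}, \cite{LL1}) needs a strong comparison principle and a Hopf lemma, and \cite{LNW2} supplies these only when one competitor is $C^{1,1}$. We replace them by a two-point argument in the spirit of Ishii and Lions (\cite{IL}), in which the center of the sphere varies as well. This extra freedom produces the quadratic term in (\ref{H}). Two lemmas will be used.

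\begin{lem}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $v_1,\dots,v_m$ be upper semicontinuous, let $\Psi\in C^2$, and let $\sum v_i(x_i)-\Psi(x_1,\dots,x_m)$ have a local maximum at $\bar x$. For each $\varepsilon>0$ there are matrices $X_i$ with $(\nabla_{x_i}\Psi(\bar x),X_i)\in\overline J^{2,+}v_i(\bar x_i)$ and ${\rm diag}(X_1,\dots,X_m)\le\nabla^2\Psi(\bar x)+\varepsilon I$.
\end{lem}

\begin{lem}\label{alg}
Let $B,B'$ be symmetric matrices with increasingly ordered eigenvalues $\beta_i,\beta_i'$. Suppose that $K>0$ and $B(\zeta)-B'(\xi)\le K|\zeta-\xi|^2$ for all $\zeta,\xi$.

(i) We have $\beta_i\le\beta_i'$, and the point $m_i$ of $[\beta_i,\beta_i']$ nearest to $0$ satisfies $|m_i|\le K$ and $\beta_i'-\beta_i\ge m_i^2/K$.

(ii) Suppose also that $0<\eta\le k$ and $B(\zeta)-B'(\xi)\le k(\zeta_1-\xi_1)^2-\eta\zeta_1^2$ whenever $\zeta-\xi\in\R e_1$. Then $|m_j|\le8nk$ and $\beta_j'-\beta_j\ge\eta/(4n)$ for some $j$.
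\end{lem}

\pf{Lemma \ref{alg}}
(i) Choose a unit vector $v$ with $B(v)\ge\beta_i$ and $B'(v)\le\beta_i'$. Taking $\zeta=sv$, $\xi=tv$ gives $s^2\beta_i-t^2\beta_i'\le K(s-t)^2$ for all $s,t$. Hence $\beta_i\le K$, $\beta_i'\ge-K$, $\beta_i\le\beta_i'$ and $K(\beta_i'-\beta_i)\ge\beta_i\beta_i'$, which gives (i).

(ii) Solve $\dot M=\frac\eta2e_1\otimes e_1+\frac1{2k}Me_1\otimes Me_1$, $M(0)=B$. Given $\xi$, and $t\le1$ in the interval of existence, solve $\dot\chi=-\frac1{2k}\langle M\chi,e_1\rangle e_1$ with $\chi(t)=\xi$, and put $\zeta=\chi(0)$. Then $\frac{d}{ds}\langle M\chi,\chi\rangle=\frac\eta2\chi_1^2-2k\dot\chi_1^2$. With $E=\int_0^t\dot\chi_1^2$ we have $\chi_1^2\le2\zeta_1^2+2E$ and $(\zeta_1-\xi_1)^2\le E$. So
\[
\langle M(t)\xi,\xi\rangle\le B(\zeta)+\eta\zeta_1^2-kE\le B'(\xi).
\]
Thus $M$ exists on $[0,1]$ and $B\le M\le B'$. If $\phi'(s)=(\frac\eta2+\frac{s^2}{2k})^{-1}$, then $\frac d{dt}{\rm tr}\,\phi(M)=1$. Hence $\int_{\beta_j}^{\beta_j'}\phi'\ge1/n$ for some $j$. The set $|s|\ge8nk$ contributes at most $1/(2n)$ to this integral, and $\phi'\le2/\eta$. So $[\beta_j,\beta_j']\cap[-8nk,8nk]$ has length at least $\eta/(4n)$. \qed

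\pf{Theorem \ref{t1} for $p=\frac{n+2}{n-2}$}
Lemmas \ref{lip}--\ref{rem} below are proved for all $\gamma\ge0$. Put $w=u^{-2/(n-2)}$ and $F(M)=f(\lambda(M))$. Then
\[
A^u=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I,\qquad F(A[w])=w^\gamma .
\]
The inequalities $F\ge w^\gamma$ and (\ref{mu}) now apply to functions touching $w$ from above. A second order jet of $w$ or of $\log w$ determines a matrix $A$ by the same formula. Since $F$ is continuous, $F(A)\ge w^\gamma$ for jets in $\overline J^{2,+}$ and $F(A)\le w^\gamma$ for jets in $\overline J^{2,-}$. By conformal invariance, the function
\[
w_{x,r}(y):=\frac{|y-x|^2}{r^2}\,w\Big(x+\frac{r^2(y-x)}{|y-x|^2}\Big)
\]
satisfies (\ref{mu}) and $F(A[w_{x,r}])=(r^2w_{x,r}/|y-x|^2)^\gamma$ for $y\ne x$.

The first lemma adapts an argument given in \cite{LNW1} for the equation $\lambda(A^u)\in\partial\Gamma$.

\begin{lem}\label{lip}
If (\ref{S}) holds, then $w$ is locally Lipschitz.
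\end{lem}

\pf{Lemma \ref{lip}}
Let $x$ range over a bounded set. It suffices to find $r_0>0$ such that $w\le w_{x,r}$ in $D=\{r\le|y-x|\le2r\}$ for all $r\le r_0$. Indeed, if $0<|a-b|\le r_0/2$, take $x$ on the line through $a,b$ with $|a-x|=r_0/2$ and $|b-x|=r_0/2+|a-b|$. The choice $r^2=|a-x||b-x|$ then gives $w(b)/w(a)\le1+2|a-b|/r_0$.

Let $v=\log w$ and $v^*=\log w_{x,r}$, and let $o$ be the oscillation of $v$ on $B_{2r}(x)$. If $r_0$ is small, so is $o$. Also $v\le v^*+o$ in $D$ and $v\le v^*$ on $\partial D$. Suppose that $v>v^*$ somewhere in $D$. Put
\[
v_t=v+t\big(\beta|y-x|^2+e^{-v}-C_1\big),\qquad C_1=2+\sup_De^{-v},
\]
where $\beta$ is large and then $r_0$ is small. We have $v-C_1t\le v_t\le v-t$. So for some $t\in(0,o]$ the maximum of $v_t-v^*$ over $D$ is $0$, and it is attained only in the interior.

Let $G[v]=\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I=e^{-2v}A[w]$, $\theta=1-te^{-v}$ and $q=2t\beta(y-x)$. On jets,
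\[
G[v_t]-\theta G[v]\ge\Big(2t\beta+\tfrac12\theta te^{-v}|\nabla v|^2-3|q||\nabla v|-\tfrac12|q|^2\Big)I\ge t\beta I .
\]
Maximize $v_t(b)-v^*(a)-j|a-b|^2$ over $D\times D$. For large $j$ the maximum is interior, and $0\le v_t(b)-v^*(a)\to0$. Lemma \ref{sums} gives matrices with $F(A_b)\ge w(b)^\gamma$, $F(A_a)\le w_{x,r}(a)^\gamma\le w(b)^\gamma$, and
\[
A_a\ge\vartheta A_b+ct\beta I,\qquad\vartheta=\theta e^{2v^*(a)-2v(b)}\in[1-Ct,1],
\]
where $c,C>0$ do not depend on $\beta$. For large $\beta$, (\ref{S}) and (\ref{f}) give $F(A_a)>w(b)^\gamma$, a contradiction. \qed

Hence $w$ is locally Lipschitz in either case. Let
\[
\alpha:=\limsup_{|y|\to\infty}|y|^{-2}w(y).
\]
Lemmas \ref{grow} and \ref{rem} are variants of results on isolated singularities in \cite{CLN} and \cite{CLL}.

\begin{lem}\label{grow}
We have $\max_{|y-z|=r}w(y)\ge\alpha r^2$ for all $z\in\R^n$ and $r>0$. In particular $\alpha<\infty$.
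\end{lem}

\pf{Lemma \ref{grow}}
Let $\tilde w(y)=|y|^2w(z+y/|y|^2)$. For $|y|>\epsilon$ let $\varphi=(1-(\epsilon/|y|)^{\mu-1})^{-4/(\mu-1)}$ and $g=-\partial_{|y|}\log\varphi>0$. The matrix $\varphi^{-2}A[\varphi]$ has the simple eigenvalue $\mu g/|y|+\frac{\mu+1}4g^2$, and its other eigenvalues equal $-g/|y|-\frac12g^2$. So $\lambda_{(n)}+\mu\lambda_{(n-1)}<0$, and no multiple of $\varphi$ touches $\tilde w$ from above. The maximum of $\tilde w/\varphi$ over $\epsilon<|y|\le1/r$ is therefore attained on the outer sphere. Letting $\epsilon\to0$ gives $\tilde w\le\max_{|y|=1/r}\tilde w$ in $B_{1/r}\setminus\{0\}$. \qed

The next lemma is the main step, and the only place where (\ref{H}) is used.

\begin{lem}\label{key}
If $\alpha=0$, then $w$ is constant. If $\alpha>0$, then $w\le w_{x,r}$ outside $B_r(x)$ whenever $\alpha r^2\le w(x)$.
\end{lem}

\pf{Lemma \ref{key}}
Call $(a,b)$ a {\it pair} if $w_b:=w(b)>w_a:=w(a)$. To a pair we attach
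\[
d=|b-a|,\quad e=\frac{b-a}d,\quad\tau=\log\frac{w_b}{w_a},\quad\sigma=\exp\frac\tau2,\quad r=\frac d{\sigma-\sigma^{-1}},
\]
and the point $x$ for which $a=x+r\sigma^{-1}e$ and $b=x+r\sigma e$. Thus $\partial B_r(x)$ is the sphere whose inversion exchanges $a$ and $b$ and makes $w(b)=w_{x,r}(b)$. Put $R=\sqrt{w/\alpha}\in(0,\infty]$. Fix $z\in\R^n$ and $\delta>0$, and let $\varrho(y)=(\delta^2+|y-z|^2)^{1/2}$. We claim that
\begin{equation}\label{claim}
L:=\inf_{\rm pairs}\big(r+\varrho(x)\big)\ge\inf_{\R^n}(R+\varrho).
\end{equation}
Suppose not, and translate so that $z=0$.

\smallskip\noindent{\it Step 1. Choice of a pair.}
Fix $\delta_0\in(0,\delta)$ with $L+\delta_0<\inf(R+\varrho)$. Let ${\cal P}$ be the set of pairs with $r+\varrho(x)\le L+\delta_0$. On ${\cal P}$, the quantities $x$, $r$ and $a$ are bounded. So is $b$. Otherwise $a-x\to0$ along a sequence with $|b|\to\infty$, and the identity $w_b/|b-x|^2=w_a/r^2$ gives $r\ge R(x)$ in the limit, contrary to the choice of $\delta_0$. As $w$ is locally Lipschitz, it follows that on ${\cal P}$
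\[
c\le w_a,w_b,r\le C,\qquad cd\le\tau\le Cd\le C .
\]

Put $Q=L^2-\varrho^2$ and $\Theta=(L-r)^2-\varrho(x)^2$. For every pair,
\[
\sigma Q(a)-\sigma^{-1}Q(b)-2Ld=(\sigma-\sigma^{-1})\Theta .
\]
On ${\cal P}$ we have $L-r>0$, so $\Theta\le-\delta(r+\varrho(x)-L)\le0$, and $\sup_{\cal P}\Theta=0$. For $\kappa\ge1$ and $\epsilon>0$, the function $(\sigma-\sigma^{-1})\Theta+\epsilon(\exp(\kappa\tau)-1)$ therefore has a positive supremum $m$ on ${\cal P}$. Since it tends to $0$ with $\tau$, the supremum is attained at some pair $(a,b)$, which we now fix. Put
\[
h(t)=\epsilon(\exp(\kappa t)-1)-m,\qquad\theta=h'(\tau).
\]
Below, $c$, $C$ and $O(\cdot)$ do not depend on $\kappa,\epsilon$. We take $\kappa$ large, and then $\epsilon$ so small that $\kappa\theta$ is as small as needed. We have $0\le h(\tau)\le\tau\theta$ and $h''(\tau)=\kappa\theta$. Hence $|\Theta|\le\theta$ and $L-r=\varrho(x)+O(\theta)$, and all pairs near $(a,b)$ belong to ${\cal P}$. So the function
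\[
Z(a',b',t)=\exp(t/2)Q(a')-\exp(-t/2)Q(b')-2L|b'-a'|+h(t)
\]
satisfies $Z(a',b',\log w(b')-\log w(a'))\le0$ near $(a,b)$, with equality at $(a,b)$.

\smallskip\noindent{\it Step 2. The second order inequality.}
Rotate so that $e=e_1$, write $\xi=(\xi_1,\xi')$, and put $\xi^*=(-\xi_1,\xi')$. Let $\omega=\sqrt{w_aw_b}$, so that $w_b-w_a=\omega d/r$. From $Q(x)-r^2=\Theta+2r(L-r)$ we find that $P:=\partial_tZ(a,b,\tau)=P_0+O(\theta)$, where
\[
P_0=r\big[(L-r)(\sigma+\sigma^{-1})-2x_1\big]\ge2r(\varrho(x)-|x|)-C\theta\ge c .
\]
Solving $Z=0$ for $t$ gives a smooth function that touches $\log w(b')-\log w(a')$ from above. Lemma \ref{sums} yields jets of $w$ at $a$ and $b$, with gradients $q_a,q_b$ and matrices $A_a,A_b$, such that $F(A_b)\ge w_b^\gamma$ and $F(A_a)\le w_a^\gamma$. The gradients are determined by $Pq_a=\omega\nabla Q(a)+2Lw_ae$ and $Pq_b=\omega\nabla Q(b)+2Lw_be$, that is,
\[
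q_a=\frac{2\omega}P\big((L-r)\sigma^{-1}e-x\big),\qquad q_b=\frac{2\omega}P\big((L-r)\sigma e-x\big).
\]
Define
\begin{gather*}
\Lambda=\frac{2\omega(L-r)}{rP},\qquad T=w_b-w_a-\frac d2(q_{a1}+q_{b1}),\\
\rho_a=\Lambda w_a-\tfrac12|q_a|^2,\qquad\rho_b=\Lambda w_b-\tfrac12|q_b|^2 .
\end{gather*}
Then $q_b-q_a=\Lambda de$ and $q_{a1}+q_{b1}=2\omega P_0/(rP)\ge c$. Consequently
\begin{equation}\label{rho}
T=O(\theta d),\qquad\rho_b-\rho_a=\Lambda T=O(\theta d),\qquad\rho_b=\frac{2\omega^2}{P^2}\big(\delta^2+O(\theta)\big)\in[c,C].
\end{equation}

Now move $b$ with velocity $w_b\zeta$ and $a$ with velocity $w_a\xi^*$. Put
\[
\dot\tau=q_b\cdot\zeta-q_a\cdot\xi^*,\qquad S=w_b\zeta_1-w_a\xi_1,\qquad\chi=\zeta-\xi .
\]
The second derivative of $\log w$ at $b$ is $A_b(\zeta)+\frac12|q_b|^2|\zeta|^2-(q_b\cdot\zeta)^2$, and similarly at $a$. The mixed derivatives of $Z$ contribute $P[(q_b\cdot\zeta)^2-(q_a\cdot\xi^*)^2]-2LS\dot\tau$. Up to an arbitrarily small multiple of $|\zeta|^2+|\xi|^2$, Lemma \ref{sums} thus gives
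\begin{multline*}
P\big[A_b(\zeta)-A_a(\xi^*)\big]+\big(\tfrac P2|q_b|^2+2\omega w_b\big)|\zeta|^2-\big(\tfrac P2|q_a|^2+2\omega w_a\big)|\xi|^2\\
+\Big(\kappa\theta+\frac{2Ld-h(\tau)}4\Big)\dot\tau^2-2LS\dot\tau-\frac{2L}d|w_b\zeta'-w_a\xi'|^2\le0 .
\end{multline*}
Complete the square in $\dot\tau$, and use $\kappa\theta-h(\tau)/4\ge\kappa\theta/2$ together with
\[
S^2+|w_b\zeta'-w_a\xi'|^2=\omega^2|\chi|^2+(w_b-w_a)(w_b|\zeta|^2-w_a|\xi|^2).
\]
Let $B=A_b-(\rho_b+\theta d)I$, and let $B'(\xi)=A_a(\xi^*)-(\rho_a-\theta d)|\xi|^2$. The shifts by $\theta d$ absorb the small error, and we obtain
\begin{equation}\label{second}
P\big[B(\zeta)-B'(\xi)\big]\le\frac{2L}d\Big[\omega^2|\chi|^2-\Big(S-\frac d2\dot\tau\Big)^2\Big]-\frac{\kappa\theta}2\dot\tau^2 .
\end{equation}
Here
\begin{gather*}
\dot\tau=(q_{a1}+q_{b1})\zeta_1-q_{a1}\chi_1+q_a'\cdot\chi',\\
S-\tfrac d2\dot\tau=\big(w_a+\tfrac d2q_{a1}\big)\chi_1+T\zeta_1-\tfrac d2q_a'\cdot\chi',\\
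w_a+\tfrac d2q_{a1}=\tfrac12(w_a+w_b-T)-\tfrac14\Lambda d^2=\omega+O(d^2+\theta d).
\end{gather*}
So $\dot\tau^2\ge c\zeta_1^2-C|\chi|^2$, and the first term on the right of (\ref{second}) is at most $Cd^{-1}|\chi'|^2+C(d+\theta)\chi_1^2+C\theta\zeta_1^2$. As $\kappa$ is large,
\[
B(\zeta)-B'(\xi)\le K|\chi'|^2+k\chi_1^2-\eta\zeta_1^2,
\]
where $K=C/d$, $k=C(d+\kappa\theta)$ and $\eta=c\kappa\theta$. We may arrange that $\eta\le k\le K$.

\smallskip\noindent{\it Step 3. A contradiction.}
Apply Lemma \ref{alg}. Choose intervals $J_i\subset[\beta_i,\beta_i']$ containing $m_i$, of length $\ell_i=m_i^2/K$ for $i\ne j$ and $\ell_j=\max\{m_j^2/K,\eta/(4n)\}$. Let $\nu_i(s)$, $0\le s\le1$, traverse $J_i$ from left to right at constant speed. Then
\[
\nu_i^2\le4K\ell_i,\qquad|\nu_i|\le2K,\qquad|\nu_j|\le Ck .
\]
By (\ref{rho}), we can choose $E=C\theta d>|\rho_b-\rho_a|+\theta d$. The segment
\[
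\lambda_i(s)=\rho_b+\nu_i(s)+(1-2s)E
\]
starts strictly above $\lambda(A_b)$ and ends strictly below $\lambda(A_a)$, in each coordinate. Hence $f(\lambda(0))>w_b^\gamma$ and $f(\lambda(1))<w_a^\gamma$. After an arbitrarily small generic translation of the segment, $f$ is differentiable and (\ref{f}), (\ref{H}) are valid at almost all of its points in $\Gamma$.

Fix a compact interval $J\subset(0,\infty)$, independent of $\kappa,\epsilon$, that contains a fixed neighborhood of the possible values of $w_a^\gamma$, $w_b^\gamma$, $\rho_b$. At almost every $s$ with $f(\lambda(s))\in J$ we have
\begin{equation}\label{use}
\sum_if_i\le C\Big(\gamma+f_j+\sum_if_i\nu_i^2\Big).
\end{equation}
Indeed, if $d$ is less than a small fixed $d_0$, then $k$ is small, $\lambda_j\in J$ and $(\lambda_i-\lambda_j)^2\le2\nu_i^2+Ck^2$. So (\ref{use}) follows from (\ref{H}). If $d\ge d_0$, then $\lambda(s)$ lies in a fixed compact subset of $\Gamma$, and (\ref{use}) follows from (\ref{f}). At such $s$, since $\kappa$ is large and $\theta$ is small,
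\[
\frac d{ds}f(\lambda(s))\ge\frac\eta{8n}f_j+\frac1{8K}\sum_if_i\nu_i^2-2E\sum_if_i\ge-C\gamma\theta d\ge-(w_b^\gamma-w_a^\gamma).
\]
But on some subinterval of $[0,1]$, the function $f(\lambda(s))$ stays in $J$ and drops by more than $w_b^\gamma-w_a^\gamma$. This contradiction proves (\ref{claim}).

\smallskip\noindent{\it Step 4. Conclusion.}
If $\alpha=0$, then (\ref{claim}) says that there are no pairs, so $w$ is constant. Let $\alpha>0$, and let $\underline R(y)=\min_{y'}(R(y')+|y-y'|)$, a positive $1$-Lipschitz function. Taking $z=x$ and $\delta\to0$ in (\ref{claim}), we see that every pair satisfies $r\ge\underline R(x)\ge\underline R(a)-r/\sigma$. Since $r(1+\sigma^{-1})=d/(\sigma-1)$, this gives
\[
R(b)/R(a)\le1+|b-a|/\underline R(a),
\]
which is trivially true when $w_b\le w_a$ as well. Given $b$, choose $a$ with $\underline R(b)=R(a)+|b-a|$. Then $\underline R(a)=R(a)$, so $R(b)\le\underline R(b)$. Thus $\underline R=R$, and every pair has $r\ge R(x)$.

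Finally, $w_{x,r}(b)\to\infty$ as $r\to0$. If $w(b)>w_{x,r}(b)$ for some $r\le R(x)$ and $|b-x|>r$, equality would hold at a smaller radius. This would give a pair with radius less than $R(x)$. \qed

From now on we may assume $\alpha>0$. Let $\tilde w=w_{0,1}$, extended upper semicontinuously by $\tilde w(0)=\alpha$. Lemma \ref{key} shows that, if $\alpha r^2\le w(x)$ and $|y|$ is small, then
\begin{equation}\label{inf}
\tilde w(y)\le\frac D{r^2}\,w\Big(x+r^2\frac{y-|y|^2x}D\Big),\qquad D=1-2x\cdot y+|x|^2|y|^2 .
\end{equation}

\begin{lem}\label{rem}
If a $C^2$ function $\varphi$ touches $\tilde w$ from above at $0$, then $\gamma=0$ and $F(A[\varphi](0))\ge1$.
\end{lem}

\pf{Lemma \ref{rem}}
Suppose not. Take $\epsilon$, then $r_0$, then $v_0<\epsilon r_0$ small. For $|v|\le v_0$ put $\varphi_v=\varphi+\epsilon|y|^2+v\cdot y$. The maximum of $\tilde w-\varphi_v$ over $\overline{B_{r_0}}$ is a number $c_v\in[0,v_0r_0]$, attained at an interior point $y_v$. If $y_v\ne0$, then $F(A[\varphi_v+c_v](y_v))\ge(\tilde w(y_v)/|y_v|^2)^\gamma$. The left side is close to $F(A[\varphi](0))$. The right side is $1$ if $\gamma=0$ and is arbitrarily large if $\gamma>0$, so this is impossible.

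Hence $\tilde w\le\varphi_v$ in $B_{r_0}$ for all $|v|\le v_0$. With $z=-\nabla\varphi(0)/(2\alpha)$, this means that $w(y)\le\alpha|y-z|^2-v_0|y|+O(1)$ as $|y|\to\infty$. This contradicts Lemma \ref{grow}. \qed

Now let $\gamma=0$. Replacing $w$ by $\alpha w(\cdot/\alpha)$, we assume $\alpha=1$.

\begin{lem}\label{eik}
If a $C^2$ function with gradient $q$ touches $w$ from below at $x_0$, then $\rho=2w(x_0)-\frac12|q|^2$ satisfies $f(\rho\one)=1$.
\end{lem}

\pf{Lemma \ref{eik}}
We may assume that $x_0=0$ and that the function is $\varphi=w_0+q\cdot x-N|x|^2$, with $N>0$. Use (\ref{inf}) with $r^2=\varphi(x)$, and put $a=x+\varphi(x)(y-|y|^2x)/D$. The map $(x,y)\mapsto(a,y)$ is a diffeomorphism near $(0,0)$, and
\[
\log\tilde w(y)-\log w(a)\le\log D-\log\varphi(x),
\]
with equality at $(0,0)$. Lemmas \ref{sums} and \ref{rem} give jets of $\log\tilde w$ and $\log w$, with gradients $q$ and $q/w_0$, whose matrices satisfy $F(A_b)\ge1\ge F(A_a)$.

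Along the curve $y=s\zeta$, $x=sw_0(\xi-\zeta)$ we have $a=sw_0\xi+s^2w_0\,(q\cdot(\xi-\zeta))\,\zeta+O(s^3)$. Comparing second derivatives along it, we get
\[
(A_b-(\rho+\varepsilon)I)(\zeta)-(A_a-(\rho-\varepsilon)I)(\xi)\le K|\zeta-\xi|^2,\qquad K=2w_0(N+1),
\]
where $\varepsilon>0$ is arbitrarily small. Apply Lemma \ref{alg}(i), choose subintervals of length $m_i^2/K$ containing $m_i$, and let $\varepsilon\to0$ along a subsequence. We obtain $m,\nu,\nu'\in\R^n$ with $\nu_i\le m_i\le\nu_i'$, $\nu_i'-\nu_i=m_i^2/K$ and $f(\rho\one+\nu)\ge1\ge f(\rho\one+\nu')$. By (\ref{f}), $\nu=\nu'$. Hence $m=0$ and $f(\rho\one)=1$. \qed

By (\ref{f}), the number $\rho$ does not depend on $x_0$ or $q$. Points touched from below are dense, so $v=\sqrt{w-\rho/2}$ is defined, and $|q|=2v(x_0)$ in Lemma \ref{eik}. If $v$ were positive everywhere, a minimum point of $v+\frac12\sqrt{1+|y|^2}$ would give $|q|<2v$. So $v(\bar x)=0$ for some $\bar x$, and $\rho=2w(\bar x)>0$.

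For $\epsilon>0$, every function touching $v_\epsilon=\sqrt{v^2+\epsilon}$ from below has gradient of length at most $1$. So for $k>1$ and any $y_0$, the minimum of $v_\epsilon+k|\cdot-y_0|$ is at $y_0$. Thus $v$ is $1$-Lipschitz, and
\[
w\le W:=\rho/2+|y-\bar x|^2,\qquad w(\bar x)=W(\bar x),\qquad A[W]=\rho I .
\]

Hopf's argument now gives $w\equiv W$. Otherwise there is a ball $B_r(y_0)$ whose closure meets $\{w=W\}$ in exactly one point $y_1$, on its boundary. Let $\varphi=W-\epsilon(e^{-\kappa|y-y_0|^2}-e^{-\kappa r^2})$. For small $\epsilon$, the function $w-\varphi$ has an interior maximum $c\ge0$ in $B_{r/2}(y_1)$, at a point $y$, and $c\le\epsilon e^{-\kappa|y-y_0|^2}$. At $y$,
\[
A[\varphi+c]=\rho I-\epsilon e^{-\kappa|y-y_0|^2}\big(4\kappa^2W\,(y-y_0)\otimes(y-y_0)+O(\kappa)\big).
\]
For $\kappa$ large and then $\epsilon$ small, (\ref{f}) and the Lipschitz continuity of $f$ near $\rho\one$ give $F(A[\varphi+c])<1$, a contradiction. Hence (\ref{bub}) holds. \qed

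\pf{Theorem \ref{t1} for $p<\frac{n+2}{n-2}$}
Suppose that $\alpha>0$. Choose a point $x$ at which some $C^2$ function touches $w$ from above. Substitute this function for $w$ on the right of (\ref{inf}), with $r^2=w(x)/\alpha$. The result touches $\tilde w$ from above at $0$, which contradicts Lemma \ref{rem} because $\gamma>0$. So $\alpha=0$, and $u$ is constant by Lemma \ref{key}. \qed

\pf{Theorem \ref{t2}}
Condition (\ref{mu}) holds, and constants are not solutions. If $\sum f_i\ge\delta>0$, then $f((1-s)\lambda+sC\one)\ge(1-s)f(\lambda)+sC\delta$, which gives (\ref{S}). By Euler's identity, for $\lambda_j>0$,
\[
\lambda_j\sum_if_i=f-\sum_if_i(\lambda_i-\lambda_j)\le f+\frac{\lambda_j}2\sum_if_i+\frac1{2\lambda_j}\sum_if_i(\lambda_i-\lambda_j)^2 .
\]
This gives (\ref{H}) when $\gamma>0$. In case (b) it gives (\ref{H}) for large $|\lambda|$, and (\ref{f}) covers the rest. In case (a), (\ref{H}) is clear. So Theorem \ref{t1} proves everything except (c).

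In case (c) we show that $w\in C^{1,1}_{loc}$, after which \cite[Theorem 1.1]{CLL}, quoted above, applies. The argument is a viscosity form of the second derivative estimates in \cite{GW} and \cite{Ch}. By Lemma \ref{lip}, $w$ is locally Lipschitz. Let $\zeta(x)=(1-|x|^2)^{-2}$ and $\omega(t)=t^2+\epsilon\sqrt t$, and let $K$ be the least constant such that
\[
w(x+h)+w(x-h)-2w(x)\le K\zeta(x)\omega(|h|)\qquad\mbox{for }|x|<1,\ |h|\le1 .
\]
We bound $K$ independently of $\epsilon$. If $K$ is large, equality holds at some $(x_0,h_0)$ with $0<|h_0|<1$. Let $E>0$ be the common value there. Apply Lemma \ref{sums} at a maximum near $(x_0,x_0+h_0,x_0-h_0)$ of
\[
w(y)+w(z)-2w(x)-K\zeta(x)\omega\big(\tfrac{|y-z|}2\big)-j|y+z-2x|^2-|x-x_0|^4-|y-z-2h_0|^4 .
\]
We get jets with bounded gradients $q_x,q_y,q_z$ and with Hessians $X,Y,Z$. Up to errors that vanish as $j\to\infty$,
\[
Y+Z-2X\le C\zeta EI,\quad|q_y+q_z-2q_x|\le C\zeta E,\quad|q_y-q_z|^2=(K\zeta\omega')^2\ge\tfrac14K\zeta E .
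\]
Now $A[w]/w=\nabla^2w-\frac{|\nabla w|^2}{2w}I$, $|h_0|^2\le E$, and
\[
\frac{|q_y|^2}{w_y}+\frac{|q_z|^2}{w_z}-\frac{|q_y+q_z|^2}{w_y+w_z}=\frac{w_yw_z}{w_y+w_z}\Big|\frac{q_y}{w_y}-\frac{q_z}{w_z}\Big|^2\ge c|q_y-q_z|^2-C|h_0|^2 .
\]
Hence $2A_x/w_x\ge A_y/w_y+A_z/w_z+(cK-C)\zeta EI$. Since $F$ is superadditive on its cone, for $cK>C$ we get
\[
\frac2{w_x}\ge\frac1{w_y}+\frac1{w_z}+(cK-C)\zeta Ef(\one)\ge\frac2{w_x}-CE+(cK-C)\zeta Ef(\one).
\]
So $K\le C$, and $w$ is locally semiconcave. The convex symmetric cone $\Gamma$ lies in $\{\sigma_1>0\}$, so $\Delta w\ge0$. Thus $w\in C^{1,1}_{loc}$. \qed

\pf{Theorem \ref{t3}}
Write $\R^{n+1}={\mathfrak{so}}(5)\times\R^{n-9}$, with points $\xi=(X,z)$. Let $0,\pm is_1,\pm is_2$ be the eigenvalues of $X$, where $s_1\ge s_2\ge0$, and use the norm $|X|^2=s_1^2+s_2^2$. Let $\Pi:\R^n\to S^n$ be the inverse stereographic projection. Define
\[
H(X,z)=\sqrt{s_1^2+|z|^2},\qquad w(x)=\frac{1+|x|^2}{\sqrt2}\,H(\Pi(x)),\qquad u=w^{-\frac{n-2}2}.
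\]
The function $H$ is a norm. It is smooth where $s_1>s_2$, and not differentiable where $s_1=s_2>0$. So $u$ is locally Lipschitz and not $C^1$.

Test functions for $w$ correspond in the same way to functions $\Phi$ homogeneous of degree one. By conformal invariance, the eigenvalues of their conformal Hessian are those of
\[
{\cal A}[\Phi]=2\Phi\nabla^2\Phi-|\nabla\Phi|^2I\quad\mbox{restricted to }\xi^\perp .
\]

We conjugate $X$ into the standard Cartan subalgebra, with coordinates $(s_1,s_2)$. The positive roots $\beta$ are $s_1-s_2$, $s_1+s_2$, $s_1$, $s_2$, and each real root space has dimension two. Suppose that $\Phi$ has a local maximum along the adjoint orbit through $\xi$, and that $Y=\nabla_X\Phi(\xi)$ lies in the Cartan subalgebra. Differentiating twice along the orbit gives
\begin{equation}\label{root}
\nabla^2\Phi(V)\le\sum_\beta\frac{\beta(Y)}{\beta(X)}|V_\beta|^2
\end{equation}
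for $V$ in the sum of the root spaces with $\beta(X)\ne0$. Equality holds if $\Phi$ is invariant.

\smallskip\noindent{\it Step 1. Points with $s_1>s_2$.}
Here $|\nabla H|=1$. By (\ref{root}), and by continuity if $s_2=0$, the eigenvalues of $\nabla^2(H^2/2)$ are $\frac{s_1}{s_1-s_2}$ and $\frac{s_1}{s_1+s_2}$ (twice each), $1$ ($n-6$ times) and $0$ (three times). The vector $\nabla H$ lies in the eigenspace of $1$, we have $H\nabla^2H=\nabla^2(H^2/2)-\nabla H\otimes\nabla H$, and $\xi\in\ker\nabla^2H$. So the eigenvalues of ${\cal A}[H]$ are
\[
\Lambda(\tau)=(-1,-1,-1,\ e^{-\tau},e^{-\tau},\ \underbrace{1,\dots,1}_{n-7},\ e^\tau,e^\tau),\qquad e^\tau=\frac{s_1+s_2}{s_1-s_2}.
\]
Their sum is $4\cosh\tau+n-10\ge n-6>0$.

\smallskip\noindent{\it Step 2. Points with $s_1=s_2=s>0$.}
No $C^2$ function touches $H$ from above at such a point. Let $\Phi$ touch $H$ from below. Then $Y$ is normal to the orbit, so it commutes with $X$, and we may conjugate both into the Cartan subalgebra. There $H^2=\max(s_1,s_2)^2+|z|^2$ near $\xi$. Hence $\nabla_z\Phi=z/H$ and $Y=\frac sH(g_1,g_2)$, where $g_1+g_2=1$ and, without loss of generality, $g_1\ge g_2\ge0$. In particular $|\nabla\Phi|^2\ge1-2g_1g_2$.

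By (\ref{root}), on the six-dimensional tangent space of the orbit,
\[
{\cal A}[\Phi]\le{\rm diag}(2g_2,2g_2,1,1,2g_1,2g_1)-(1-2g_1g_2)I .
\]
With $\theta=2g_2$, the min-max principle shows that the eigenvalues of ${\cal A}[\Phi]$ satisfy
\begin{equation}\label{test}
\lambda_{(4)}\le\theta,\qquad\lambda_{(6)}\le1-\theta^2/2 .
\end{equation}

\smallskip\noindent{\it Step 3. The function $f$.}
For $0<\delta<1$, let $\chi_\delta(s)=\exp(-1/(s-\delta))$ for $s>\delta$, and $\chi_\delta(s)=0$ otherwise. Let $\psi_\delta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1-\delta^2/2]$ and to $1$ on $[1-\delta^2/4,\infty)$. Put
\[
M_\delta(\lambda)=\sigma_{n-3}\big(\chi_\delta(\lambda_1),\dots,\chi_\delta(\lambda_n)\big)\,\sigma_{n-5}\big(\psi_\delta(\lambda_1),\dots,\psi_\delta(\lambda_n)\big).
\]
If $M_\delta(\lambda)>0$, then $\lambda_{(4)}>\delta$ and $\lambda_{(6)}>1-\delta^2/2$. So $M_\delta$ vanishes whenever (\ref{test}) holds for some $\theta\ge0$.

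Along $\Lambda(\tau)$, $\tau\ge0$, the second factor of $M_\delta$ is positive, nonincreasing, and constant near $\tau=0$. The first factor is a positive multiple of $[\chi_\delta(e^\tau)\chi_\delta(e^{-\tau})]^2$, and $(e^\tau-\delta)^{-1}$ has positive second derivative where $e^\tau>\delta$. So $M_\delta(\Lambda(\tau))$ has negative second derivative at $0$, has negative derivative for $0<\tau<\log(1/\delta)$, and vanishes afterwards.

Let $M=\sum_{k\ge2}c_kM_{1/k}$, where $0<c_k\le2^{-k}$ are so small that all derivatives converge uniformly. Then $M$ is smooth, symmetric and nondecreasing in each variable, and $\partial_iM=0$ where $\lambda_i\le0$. The even function $M(\Lambda(\tau))$ is a smooth positive function of $\cosh\tau\in[1,\infty)$, with negative derivative and with limit $0$. So there is a smooth $G$ on $[0,\infty)$, with $G(0)=0$, $G'>0$ and $G(\infty)=\infty$, such that
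\[
f_0(\lambda):=M(\lambda)\,G(\sigma_1(\lambda))\quad\mbox{satisfies}\quad f_0(\Lambda(\tau))\equiv1 .
\]

Where $f_0>0$, we have $\partial_if_0>0$ and $\sum\lambda_i\partial_if_0>0$. For $\lambda\in\Gamma$, the function $f_0(t\lambda)$ goes from $0$ to $\infty$ as $t$ does. Define $f(\lambda)>0$ by $f_0(\lambda/f(\lambda))=1$. By the implicit function theorem, $f$ is smooth, symmetric and homogeneous of degree one, and $f_i>0$. It tends to $0$ at $\partial\Gamma$, because $f_0$ is continuous and vanishes on $\partial\Gamma$. Moreover $f(\Lambda(\tau))=1$, and $f<1$ under (\ref{test}).

\smallskip\noindent{\it Step 4. Conclusion.}
By Steps 1--3, $u$ is a viscosity solution wherever $X\ne0$. Let $\Phi$ touch $H$ from below at a point $\xi_0\in S^n$ with $X=0$; we may assume the touching is strict on $S^n$. Then $H-\Phi-\epsilon|X|$ has a local minimum on $S^n$ at a point $\xi_\epsilon\to\xi_0$. Since $H$ is differentiable on $S^n\cap\{X=0\}$, we have $X\ne0$ at $\xi_\epsilon$. Since $|X|$ is convex, the inequality at $\xi_\epsilon$ gives $F({\cal A}[\Phi](\xi_0)-o(1)I)\le1$. Hence $F({\cal A}[\Phi](\xi_0))\le1$. Functions touching from above are treated in the same way, using $H-\Phi+\epsilon|X|$.

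So $u$ solves (\ref{eq}). It is superharmonic because $\Gamma\subset\{\sigma_1>0\}$. \qed

\begin{rem}
The same $u$ solves (\ref{eq}) for $f_0$ on the set $\{M>0,\ \sigma_1>0\}$. Since $c_k\le2^{-k}$, the function $G$ grows faster than linearly. So $f_0(\lambda+\nu)-f_0(\lambda)\ge c(K)|\nu|$ for $\lambda$ in a compact subset $K$ of that set and all $\nu\in[0,\infty)^n$. This is the form in which strict ellipticity is written in \cite{LNW2}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989).
\bibitem{CLN} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations III, Comm. Pure Appl. Math. 66 (2013).
\bibitem{CGY} S.-Y.A. Chang, M. Gursky and P. Yang, An a priori estimate for a fully nonlinear equation on four-manifolds, J. Anal. Math. 87 (2002).
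\bibitem{Ch} S. Chen, Local estimates for some fully nonlinear elliptic equations, Int. Math. Res. Not. (2005).
\bibitem{Chu} B.Z. Chu, Singular solutions from simple Euclidean Jordan algebras, arXiv:2611.04378.
\bibitem{CLL} B.Z. Chu, Y.Y. Li and Z. Li, Liouville theorems for conformally invariant fully nonlinear equations. I, arXiv:2311.07542.
\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979).
\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981).
\bibitem{GW} P. Guan and G. Wang, Local estimates for a class of fully nonlinear equations arising from conformal geometry, Int. Math. Res. Not. (2003).
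\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990).
\bibitem{LL1} A. Li and Y.Y. Li, Further results on Liouville type theorems for some conformally invariant fully nonlinear equations, arXiv preprint, January 2003.
\bibitem{LL2} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.
\bibitem{LN} Y.Y. Li and L. Nguyen, Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations, Calc. Var. PDE 56 (2017).
\bibitem{LNW1} Y.Y. Li, L. Nguyen and B. Wang, Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations, Calc. Var. PDE 57 (2018).
\bibitem{LNW2} Y.Y. Li, L. Nguyen and B. Wang, Towards a Liouville theorem for continuous viscosity solutions to fully nonlinear elliptic equations in conformal geometry, Progr. Math. 333 (2020), 221--244.
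\bibitem{LZ} Y.Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995).
\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, Singular solutions of conformal Hessian equation, arXiv:1409.1454.
\bibitem{O} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geom. 6 (1971/72).
\bibitem{V} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, Duke Math. J. 101 (2000).
\end{thebibliography}

\end{document}
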